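\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[Asymmetric Water Waves from a Shear Flow]
{Asymmetric Periodic Water Waves by Bifurcation from a Shear Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang, Yan and Zhou recently showed that the two-dimensional water-wave
problem in finite depth has periodic traveling solutions with no axis of
reflection. We give a short proof of their theorem, for every period and
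every value of the surface tension, including zero. The waves come from
one application of the Crandall-Rabinowitz theorem at a linear shear
flow. The vorticity is raised in one cat's eye and lowered in the next,
by a term that does not enter the linearized problem. Neither
concentrated vortices nor Kirchhoff-Routh functions are needed.
\end{abstract}

\keywords{Water waves, asymmetric traveling waves, critical layers,
local bifurcation}
\subjclass[2020]{Primary 76B15; Secondary 35R35, 35B32, 76B45}

\maketitle

\section{Introduction}

Must a periodic traveling water wave be symmetric about some vertical
line? The usual existence proofs cannot decide this, since they look for
even solutions from the start. The computations of Zufiria
\cite{Zu1,Zu2} suggested that the answer is no. For flows with vorticity,
this was proved recently by Wang, Yan and Zhou \cite{WYZ}, to whom we
refer for the history of the question.

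The purpose of this paper is to give a simpler proof of their theorem.
We show that a small modification of the classical bifurcation from a
flow of constant vorticity already produces asymmetric waves. The same
argument treats pure-gravity and capillary-gravity waves.

\subsection*{Formulation of the water-wave problem}

We use a frame that moves with the wave. The fluid has unit density and
occupies
\[
\Omega=\Omega_\eta=\{(x,y):\ 0<y<\pi+\eta(x)\},
\]
where $\pi+\eta\ge\pi/2$. Its velocity $\bu=(u_1,u_2)$ and pressure $P$
satisfy
\begin{equation}\label{euler}
(\bu\cdot\nabla)\bu+\nabla P+g\boldsymbol e_2=0,\qquad
\nabla\cdot\bu=0\qquad\text{in }\Omega,
\end{equation}
with gravity $g>0$. No fluid crosses the bed or the free surface
$S=\{y=\pi+\eta(x)\}$, so that
\begin{equation}\label{kin}
u_2=0\quad\text{on }\{y=0\},\qquad u_2=\eta'u_1\quad\text{on }S.
\end{equation}
Taking the atmospheric pressure to be zero, and writing $\alpha^2\ge0$
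for the surface tension, we also require
\begin{equation}\label{dyn}
P=\alpha^2\kappa\quad\text{on }S,\qquad
\kappa=-\frac{\eta''}{(1+\eta'^2)^{3/2}}.
\end{equation}
A solution is $L$-periodic if $\bu$, $P$ and $\eta$ have period $L$ in
$x$.

\subsection*{Background and related work}

Constantin and Strauss \cite{CS} constructed symmetric periodic waves
with general vorticity and no stagnation points. For constant vorticity,
small symmetric waves with a row of cat's eyes were obtained by
Wahl\'en \cite{Wa} and by Constantin and V\u arv\u aruc\u a \cite{CV}.
Martin \cite{Ma} treated the corresponding bifurcation with surface
tension. Our waves are modifications of these, and we flatten the domain
as in \cite{Wa}.

M{\ae}hlen and Svensson Seth \cite{MS} found asymmetric periodic waves
for the capillary-gravity Whitham equation by bifurcation from two
resonant modes; see also \cite{Se}. Kozlov and Lokharu \cite{KL} obtained
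non-symmetric steady waves with critical layers, which are not shown to
be periodic.

The closest work is \cite{WYZ}. There, following the singular
perturbation approach of Ehrnstr\"om, Walsh and Zeng \cite{EWZ}, three
concentrated vortices are placed near an asymmetric critical point of a
Kirchhoff-Routh function. This requires approximate solutions, uniform
estimates for a singularly perturbed linear system, a Lyapunov-Schmidt
reduction and a study of the non-degeneracy of the critical point.

We retain two ideas from \cite{WYZ}. One is the background flow of
constant vorticity. The other is the use of different vorticity functions
in different parts of the fluid. In fixed domains, the latter freedom has
also been exploited by Cao, Wang and Zhan \cite{CWZ} and by Elgindi and
Huang \cite{EH}. Finally, it is a familiar fact that translation
invariance makes one bifurcation equation redundant; it is used in both
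\cite{MS} and \cite{WYZ}. Here it appears as the balance of horizontal
momentum.

\subsection*{Main result}

The following statement contains \cite[Theorem~1.1]{WYZ}.

\begin{theorem}\label{th1}
Let $g>0$, $\alpha\ge0$ and $L>0$. Problem \eqref{euler}-\eqref{dyn} has
an $L$-periodic solution with $\eta\in C^3(\R)$, $|\eta|<\pi/4$ and
$\bu,P\in C^2(\overline\Omega)$ that has the following property. For
every $x^*\in\R$, each of the four identities
\begin{align*}
\eta(x^*-x)&=\eta(x^*+x), & u_1(x^*-x,y)&=u_1(x^*+x,y),\\
P(x^*-x,y)&=P(x^*+x,y), & u_2(x^*-x,y)&=-u_2(x^*+x,y)
\end{align*}
fails at some point $(x,y)\in\R\times(0,\pi/2)$.
\end{theorem}

The proof rests on one observation. The stream function of our shear flow
takes its maximum $M$ along a horizontal line. A small wave with $n$
crests per period lifts the stream function above $M$ in $n$ separate
regions, which lie in the cat's eyes. We can therefore change the
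vorticity function \emph{above the level $M$}, differently in each eye.
The shear flow does not reach these values, so the change affects neither
the trivial solution nor the linearized operator, and the usual
bifurcation argument goes through. The resulting eyes are unequal, and
unique continuation shows that the free surface cannot then be symmetric.

The paper is arranged as follows. Section~2 specifies the vorticity and
derives an equation for $\eta$. Section~3 studies its linearization. In
Section~4 we solve this equation up to one Fourier mode. In Section~5 we
show that the remaining mode vanishes and that the waves are asymmetric.
Appendix~A states the three classical results that we quote. No result of
\cite{WYZ} is used.

\section{Outline of the construction}

Write $\bu=\nabla^\perp\psi=(\psi_y,-\psi_x)$, so that the vorticity is
$\omega=-\Delta\psi$. We seek $\psi$ and $\eta$ with
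\begin{equation}\label{stream}
\begin{cases}
\nabla^\perp\psi\cdot\nabla\Delta\psi=0&\text{in }\Omega,\\
\psi=0&\text{on }\partial\Omega,\\
\frac12|\nabla\psi|^2+g\eta+\alpha^2\kappa=C&\text{on }S,
\end{cases}
\end{equation}
where $C$ is a constant. Along with Theorem~\ref{th1} we obtain its
stream function version, which contains \cite[Theorem~2.1]{WYZ}.

\begin{theorem}\label{th2}
The solution in Theorem~\ref{th1} can be chosen so that
$\bu=\nabla^\perp\psi$, where $\psi\in C^3(\overline\Omega)$ is
$L$-periodic and $(\psi,\eta)$ solves \eqref{stream}. None of $\psi$,
$\omega$ and $\eta$ is even about any vertical line.
\end{theorem}

From now on $x$ ranges over $\T=\R/L\Z$. We put $D=\T\times(0,\pi)$ and
fix a H\"older exponent $\beta\in(0,1)$.

\subsection{The vorticity}

The shear flow is given by
\[
\Psi_0(y)=\frac12y(\pi-y)=M-\frac12\Bigl(y-\frac\pi2\Bigr)^2,
\qquad M=\frac{\pi^2}{8}.
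\]
Choose $f\in C^\infty(\R)$ with
\[
f(t)=0\quad\text{for }t\le M,\qquad f(t)>0\quad\text{for }t>M.
\]
An integer $n\ge3$, depending only on $g$, $\alpha$ and $L$, will be
fixed in Lemma~\ref{l-n}. Let $\ell=L/n$ and $k=2\pi/\ell$. For
$j\in\Z/n\Z$, set
\[
\sigma_0=1,\qquad \sigma_1=-1,\qquad \sigma_j=0\quad\text{otherwise},
\]
and choose $\sigma\in C^\infty(\T)$ such that
\begin{equation}\label{sigma}
\sigma(x)=\sigma_j\qquad\text{whenever }|x-j\ell|\le\ell/3.
\end{equation}
We take $\psi=\sqrt\lambda\,\Psi$, where $\lambda>0$ is the bifurcation
parameter and
\begin{equation}\label{dir}
-\Delta\Psi=1+\sigma(x)f(\Psi)\quad\text{in }\Omega_\eta,\qquad
\Psi=0\quad\text{on }\partial\Omega_\eta.
\end{equation}
Since its right-hand side depends on $x$, equation \eqref{dir} does not
by itself give an Euler flow. It will do so for our solutions, because
$f(\Psi)$ will vanish wherever $\sigma'\ne0$.

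\subsection{The free boundary equation}

We first solve \eqref{dir} for a given small $\eta$. Write
\begin{equation}\label{ansatz}
\Psi(x,y)=\Psi_0(y)+w(x,z),\qquad z=\frac{\pi y}{\pi+\eta(x)}.
\end{equation}
Let $\mathcal H\eta$ be the harmonic function in $D$ that equals $0$ on
$\{z=0\}$ and $\eta$ on $\{z=\pi\}$.

\begin{lemma}\label{l-dir}
There is a smooth map $\eta\mapsto w[\eta]$, from a neighborhood of $0$
in $C^{3,\beta}(\T)$ to $C^{3,\beta}(\overline D)$, such that
\eqref{ansatz} with $w=w[\eta]$ solves \eqref{dir}. Moreover,
\begin{equation}\label{wexp}
w[\eta]=\frac\pi2\mathcal H\eta+O\bigl(\|\eta\|_{C^{3,\beta}}^2\bigr)
\qquad\text{in }C^{3,\beta}(\overline D).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(x,z)$ the Laplacian is
\[
\Delta_\eta=\Bigl(\partial_x-\frac{z\eta'}{\pi+\eta}\partial_z\Bigr)^2
+\frac{\pi^2}{(\pi+\eta)^2}\partial_z^2 .
\]
Consider $w\in C^{3,\beta}(\overline D)$ with $w(\cdot,0)=0$. Then
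\eqref{dir} says that
\[
\Phi(\eta,w):=\Bigl(\Delta_\eta w+\sigma f\bigl(\Psi_0(z+z\eta/\pi)+w\bigr),
\ \ w(\cdot,\pi)-\tfrac12\eta(\pi+\eta)\Bigr)=0 .
\]
As $f$ is smooth, $\Phi$ is a smooth map near $(0,0)$ with values in
$C^{1,\beta}(\overline D)\times C^{3,\beta}(\T)$. Since $\Psi_0\le M$, we
have $f(\Psi_0)=f'(\Psi_0)=0$. Therefore $\Phi(0,0)=0$ and
\[
\Phi'(0,0)(\eta,w)=\Bigl(\Delta w,\ w(\cdot,\pi)-\frac\pi2\eta\Bigr).
\]
By Proposition~\ref{p-sch}, $\partial_w\Phi(0,0)$ is an isomorphism. The
implicit function theorem gives $w[\eta]$, with $w[0]=0$ and
$w'[0]=\frac\pi2\mathcal H$.
\end{proof}

On $S$ we have
\begin{equation}\label{surf}
\Psi_x=-\eta'\Psi_y,\qquad
\Psi_y=-\frac\pi2-\eta+\frac{\pi\,w_z(\cdot,\pi)}{\pi+\eta}.
\end{equation}
Thus the last condition in \eqref{stream} asks that
\begin{equation}\label{B}
\mathcal B(\lambda,\eta):=\frac\lambda2(1+\eta'^2)
\Bigl(\frac\pi2+\eta-\frac{\pi\,w[\eta]_z(\cdot,\pi)}{\pi+\eta}\Bigr)^2
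+g\eta+\alpha^2\kappa
\end{equation}
be constant in $x$. The map $\mathcal B$ is smooth with values in
$C^{q,\beta}(\T)$, where
\[
q=2\quad\text{if }\alpha=0,\qquad q=1\quad\text{if }\alpha>0 .
\]
Note that $\mathcal B(\lambda,0)=\lambda\pi^2/8$ is constant for every
$\lambda$.

\section{The linear problem}

Let $\mathcal N\eta=\partial_z(\mathcal H\eta)(\cdot,\pi)$ be the
Dirichlet-Neumann operator. From \eqref{wexp} and \eqref{B},
\begin{equation}\label{A}
A_\lambda\eta:=\partial_\eta\mathcal B(\lambda,0)\eta
=-\alpha^2\eta''-\frac{\lambda\pi^2}{4}\mathcal N\eta
+\Bigl(g+\frac{\lambda\pi}{2}\Bigr)\eta .
\end{equation}
This operator involves neither $f$ nor $\sigma$. Put $\xi_j=2\pi j/L$ for
$j\ge1$. For $\xi=\xi_j$, the operator $\mathcal N$ multiplies
$\cos\xi x$ and $\sin\xi x$ by $\xi\coth\pi\xi$. Hence $A_\lambda$
multiplies them by
\begin{equation}\label{symbol}
g+\alpha^2\xi^2-\lambda d(\xi),\qquad\text{where}\quad
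d(\xi)=\frac{\pi^2}{4}\xi\coth\pi\xi-\frac\pi2 .
\end{equation}
This number vanishes exactly when $\lambda\rho(\xi)=1$, where
$\rho(\xi)=d(\xi)/(g+\alpha^2\xi^2)$.

\begin{lemma}\label{l-n}
There is $n\ge3$ such that $\rho(\xi_n)>0$ and
$\rho(\xi_j)\ne\rho(\xi_n)$ for all $j\ge1$, $j\ne n$.
\end{lemma}

\begin{proof}
As $\xi\to\infty$, both $d(\xi)/\xi$ and $d'(\xi)$ tend to $\pi^2/4$. So
the numerator $d'(\xi)(g+\alpha^2\xi^2)-2\alpha^2\xi d(\xi)$ of $\rho'$
tends to $g\pi^2/4$ if $\alpha=0$, and to $-\infty$ if $\alpha>0$. In
either case $\rho$ is positive and strictly monotone on some half-line
$[\xi_J,\infty)$. Each of the finitely many values $\rho(\xi_j)$, $j<J$,
is taken at most once on this half-line. Hence every sufficiently large
$n$ will do.
\end{proof}

Fix such an $n$. Then $k=\xi_n$, and we set $\lambda_*=1/\rho(k)>0$. Let
$X\subset C^{3,\beta}(\T)$ and $Y\subset C^{q,\beta}(\T)$ be the closed
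subspaces of functions that are orthogonal to $1$ and $\sin kx$ in
$L^2(\T)$. By \eqref{A} and \eqref{symbol}, $A_\lambda$ maps $X$ to $Y$.

\begin{proposition}\label{p-lin}
The kernel of $A_{\lambda_*}:X\to Y$ is spanned by $\cos kx$, and its
range is $\{h\in Y:\int_\T h\cos kx\,dx=0\}$.
\end{proposition}

\begin{proof}
The highest order term in \eqref{A} is a nonzero multiple of
$\partial_x^2$ if $\alpha>0$, and of $\mathcal N$ if $\alpha=0$. It is an
isomorphism between the mean-zero subspaces of $C^{3,\beta}(\T)$ and
$C^{q,\beta}(\T)$; for $\mathcal N$ this is Proposition~\ref{p-dn}. Being
diagonal in the trigonometric basis, it restricts to an isomorphism from
$X$ onto $Y$. The other terms are compact from $X$ to $Y$. So
$A_{\lambda_*}$ is Fredholm of index zero.

By Lemma~\ref{l-n}, the multiplier \eqref{symbol} with
$\lambda=\lambda_*$ vanishes at $\xi_j$ only for $j=n$. This gives the
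kernel, and shows that the range is orthogonal to $\cos kx$. The range
has codimension one, so it is as stated.
\end{proof}

\section{The reduction}

In this section we make $\mathcal B$ constant up to a multiple of
$\sin kx$, and we locate the set where $f(\Psi)\ne0$.

\begin{proposition}\label{p-red}
For small $s>0$ there are $\lambda_s>0$, $\eta_s\in X$ and real numbers
$C_s$, $\mu_s$ such that
\begin{equation}\label{red}
\mathcal B(\lambda_s,\eta_s)=C_s+\mu_s\sin kx .
\end{equation}
As $s\to0$, we have $\lambda_s\to\lambda_*$ and
\begin{equation}\label{etaexp}
\eta_s=s\cos kx+o(s)\qquad\text{in }C^{3,\beta}(\T).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q:C^{q,\beta}(\T)\to Y$ remove the Fourier components along $1$ and
$\sin kx$. For small $\eta\in X$, put
$\mathcal G(\lambda,\eta)=Q\mathcal B(\lambda,\eta)$. Then
$\mathcal G(\lambda,0)=0$ and
$\partial_\eta\mathcal G(\lambda,0)=A_\lambda$. By \eqref{symbol},
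\[
\partial_\lambda\partial_\eta\mathcal G(\lambda_*,0)\cos kx=-d(k)\cos kx,
\qquad d(k)>0,
\]
and by Proposition~\ref{p-lin} this function is not in the range of
$A_{\lambda_*}$. Now apply Theorem~\ref{t-cr}.
\end{proof}

In what follows $s>0$ is small enough, and in particular
$|\eta_s|<\pi/4$. We omit the subscript $s$, and $\Psi$ denotes the
solution of \eqref{dir} given by Lemma~\ref{l-dir} for $\eta=\eta_s$. By
\eqref{wexp} and \eqref{etaexp},
\begin{equation}\label{w1}
w=s\,c(z)\cos kx+o(s)\quad\text{in }C^{3,\beta}(\overline D),\qquad
c(z)=\frac{\pi\sinh kz}{2\sinh k\pi}.
\end{equation}
Define the rectangles
\[
R_j=\{(x,y):\ |x-j\ell|<\ell/3,\ |y-\pi/2|<\pi/4\},\qquad j\in\Z/n\Z .
\]

\begin{lemma}\label{l-eye}
We have $\Psi<M$ in $\overline\Omega\setminus\bigcup_jR_j$, and
$\Psi(j\ell,\pi/2)>M$ for every $j$.
\end{lemma}

\begin{proof}
Since $z=y+O(s)$, it follows from \eqref{ansatz} and \eqref{w1} that
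\[
\Psi-M=-\frac12\Bigl(y-\frac\pi2\Bigr)^2+s\,c(y)\cos kx+o(s)
\]
uniformly in $\overline\Omega$. If $|y-\pi/2|\ge\pi/4$, this is at most
$-\pi^2/32+O(s)<0$. At any other point outside the rectangles,
$\cos kx\le-1/2$ and $c(y)\ge c(\pi/4)>0$, so it is at most
$-\frac s2c(\pi/4)+o(s)<0$. At $(j\ell,\pi/2)$ it equals
$s\,c(\pi/2)+o(s)>0$.
\end{proof}

\section{Existence of solutions}

Let $F(t)=\int_0^tf$, which vanishes for $t\le M$. Define
\begin{equation}\label{uP}
\bu=\sqrt\lambda\,\nabla^\perp\Psi,\qquad
P=C+g(\pi-y)-\lambda\Bigl(\frac12|\nabla\Psi|^2+\Psi+\sigma F(\Psi)\Bigr).
\end{equation}

\begin{proposition}\label{p-wave}
We have $\mu=0$. The triple $(\bu,P,\eta)$ solves
\eqref{euler}-\eqref{dyn}, and $(\sqrt\lambda\,\Psi,\eta)$ solves
\eqref{stream}.
\end{proposition}

\begin{proof}
By \eqref{sigma} and Lemma~\ref{l-eye},
$\sigma'f(\Psi)=\sigma'F(\Psi)=0$ throughout $\Omega$. So \eqref{dir}
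gives $\nabla^\perp\Psi\cdot\nabla\Delta\Psi=0$ and
$-\Delta\Psi\,\nabla\Psi=\nabla(\Psi+\sigma F(\Psi))$. Hence
\[
(\bu\cdot\nabla)\bu
=\lambda\Bigl(\frac12\nabla|\nabla\Psi|^2-\Delta\Psi\,\nabla\Psi\Bigr)
=-\nabla P-g\boldsymbol e_2 .
\]
Thus \eqref{euler} holds. So does \eqref{kin}, because $\Psi=0$ on
$\partial\Omega$. By \eqref{red} and \eqref{uP},
\begin{equation}\label{PS}
P=\alpha^2\kappa-\mu\sin kx\qquad\text{on }S .
\end{equation}

The horizontal component of \eqref{euler} reads
$\nabla\cdot(u_1\bu+P\boldsymbol e_1)=0$. We integrate it over one period
of $\Omega$ and use \eqref{kin}, to obtain
\[
\int_\T P(x,\pi+\eta(x))\,\eta'(x)\,dx=0 .
\]
Since $\kappa\eta'=\bigl((1+\eta'^2)^{-1/2}\bigr)'$ has zero integral,
\eqref{PS} and \eqref{etaexp} yield
\[
0=-\mu\int_\T\eta'\sin kx\,dx=\mu k\int_\T\eta\cos kx\,dx
=\mu ks\Bigl(\frac L2+o(1)\Bigr).
\]
Therefore $\mu=0$. Now \eqref{PS} is \eqref{dyn}, and \eqref{red} is the
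last condition in \eqref{stream}.
\end{proof}

It remains to prove that the wave is asymmetric. Let
$b(x)=\Psi_y(x,0)$, so that $\sqrt\lambda\,b$ is the velocity along the
bed. By \eqref{ansatz} and \eqref{w1},
\begin{equation}\label{bexp}
b=\frac\pi2+s\,c'(0)\cos kx+o(s)\quad\text{uniformly},\qquad c'(0)>0 .
\end{equation}

\begin{proposition}\label{p-asym}
For all small $s>0$, neither $\eta$ nor $b$ is invariant under any
reflection $x\mapsto a-x$, $a\in\R$.
\end{proposition}

\begin{proof}
Suppose that one of them is invariant. Comparing its values at $0$ and
$a$ by means of \eqref{etaexp} or \eqref{bexp}, we find
$\cos ka=1+o(1)$, where the error bound does not depend on $a$. So for
small $s$ we have $\cos ka>1/2$, that is,
\[
a=m\ell+\delta,\qquad m\in\Z,\quad|\delta|<\ell/6 .
\]
The reflection maps $R_{m-j}$ onto $R_j+(\delta,0)$. Both this rectangle
and $R_j$ lie in
\[
K_j=\{(x,y):\ |x-j\ell|\le\ell/3+|\delta|,\ |y-\pi/2|\le\pi/4\},
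\]
and the closed rectangles $K_j$ are pairwise disjoint.

Let $\widetilde\Psi(x,y)=\Psi(a-x,y)$, and consider
$v=\Psi-\widetilde\Psi$ in
\[
\Omega'=\bigl\{(x,y):\ 0<y<\pi+\min\{\eta(x),\eta(a-x)\}\bigr\}.
\]
By \eqref{dir}, \eqref{sigma} and Lemma~\ref{l-eye}, $v$ is harmonic in
the connected open set $U=\Omega'\setminus\bigcup_jK_j$, while
\begin{equation}\label{v}
-\Delta v=\sigma_jf(\Psi)-\sigma_{m-j}f(\widetilde\Psi)
\qquad\text{in }K_j .
\end{equation}

We claim that $v=0$ in $U$. If $b$ is invariant, then $v=v_y=0$ on the
bed. If $\eta$ is invariant, then $\Omega'=\Omega$, and $\eta'^2$ and
$\kappa$ are invariant. The last condition in \eqref{stream} then shows
that $\Psi_y^2|_S$ is invariant. Since $\Psi_y<0$ on $S$ by \eqref{surf},
we get $v=v_y=0$ on $S$. In either case, $v$ and $\nabla v$ vanish on one
boundary curve of $\Omega'$. The extension of $v|_U$ by zero across this
curve is weakly harmonic, and hence real analytic. It vanishes on an open
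set, so the claim follows.

In particular, $\nabla v=0$ on $\partial K_j$. Integrating \eqref{v}, we
obtain
\[
\sigma_j\int_{K_j}f(\Psi)=\sigma_{m-j}\int_{K_j}f(\widetilde\Psi).
\]
Both integrals are positive by Lemma~\ref{l-eye}, so
$\sigma_{m-j}=\sigma_j$ for every $j$. The case $j=0$ gives
$m\equiv0\pmod n$, and the case $j=1$ gives $m\equiv2\pmod n$. This is
impossible, because $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Fix a small $s>0$. Proposition~\ref{p-wave} provides an $L$-periodic
solution with the stated regularity, and by Proposition~\ref{p-asym} the
identity for $\eta$ fails for every $x^*$.

We check that each of the other three identities, if valid in
$\R\times(0,\pi/2)$, would make $b$ even about $x^*$, contrary to
Proposition~\ref{p-asym}. For $u_1$, let $y\to0$. For $P$, note that
$P(x,0)=C+g\pi-\frac\lambda2b(x)^2$ and $b>0$. For $u_2$, the function
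$\Psi(x^*+x,y)-\Psi(x^*-x,y)$ would be independent of $x$ and would
vanish at $x=0$. So $\Psi$ would be even near the bed, and $b$ would be
even.

Since $b$ is not even, neither is $\psi=\sqrt\lambda\,\Psi$. Finally,
$\omega$ is defined on a domain with no axis of reflection. Even its
restriction to $\R\times(0,3\pi/4)$ has none. Indeed,
$\omega-\sqrt\lambda=\sqrt\lambda\,\sigma f(\Psi)$ is nonzero only in two
nonempty sets, a subset of $R_0$ where it is positive and a subset of
$R_1$ where it is negative. An axis would have to preserve both sets,
which forces $2x^*$ to lie within $2\ell/3$ of both $0$ and $2\ell$
modulo $L$. Since $\Psi<M$ wherever $\cos kx\le-1/10$ for small $s$ (by
the proof of Lemma~\ref{l-eye}), the two sets lie within $0.27\ell$ of
$x=0$ and $x=\ell$, and they contain the points $(0,\pi/2)$ and
$(\ell,\pi/2)$. So $2x^*$ in fact lies within $0.27\ell$ of both $0$ and
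$2\ell$. These points are at distance at least $\ell$ in $\T$, a
contradiction.
\end{proof}

\begin{remark}
Our waves are not those of \cite{WYZ}, and we do not recover the
description of concentrated vortices given there. Their amplitude is of
order $s$. Their vorticity differs from a positive constant only in two
eyes per period, and by $O(s^N)$ for every $N$, so the symmetry is broken
very weakly. As in \cite{WYZ}, the flows are rotational. The argument
says nothing about irrotational waves.
\end{remark}

\appendix

\section{Classical results used in the proof}

The first result is the Schauder theory of the Dirichlet problem
\cite[Theorems~6.14 and~6.19]{GT}. It applies to the cylinder $D$, which
is conformally equivalent to an annulus.

\begin{proposition}\label{p-sch}
The map $w\mapsto(\Delta w,w(\cdot,\pi))$ is an isomorphism from
$\{w\in C^{3,\beta}(\overline D):w(\cdot,0)=0\}$ onto
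$C^{1,\beta}(\overline D)\times C^{3,\beta}(\T)$.
\end{proposition}

On functions of mean zero, $\mathcal N$ is the composition of
$\partial_x$ with the Hilbert transform of the strip. By Privalov's
theorem, the latter is an automorphism of each mean-zero H\"older space
\cite[Lemma~3.1]{CV}. This gives the second result.

\begin{proposition}\label{p-dn}
The operator $\mathcal N$ is an isomorphism from the mean-zero subspace
of $C^{3,\beta}(\T)$ onto the mean-zero subspace of $C^{2,\beta}(\T)$.
\end{proposition}

The third is the theorem of Crandall and Rabinowitz
\cite[Theorem~1.7]{CR}.

\begin{theorem}\label{t-cr}
Let $X$ and $Y$ be Banach spaces, and let $\mathcal G$ be a $C^2$ map
from a neighborhood of $(\lambda_*,0)$ in $\R\times X$ to $Y$, with
$\mathcal G(\lambda,0)=0$. Assume that
$\partial_\eta\mathcal G(\lambda_*,0)$ has a one-dimensional kernel,
spanned by $e$, and that its range has codimension one and does not
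contain $\partial_\lambda\partial_\eta\mathcal G(\lambda_*,0)e$. Then
$\mathcal G$ vanishes along a continuous curve $(\lambda_s,\eta_s)$,
$|s|<s_0$, with $\lambda_0=\lambda_*$ and $\eta_s=se+o(s)$ in $X$.
\end{theorem}

\end{document}
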